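\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Wol}{\overline W}
\newcommand{\Wul}{\underline W}

\begin{document}

\title[Minimum modulus problems in two variables]{The Bojanov--Chebyshev problem and Barry's minimum modulus problem in two variables}
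\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted Chebyshev problem on an interval is equivalent to a minimax problem for the minimum modulus of a complex polynomial. We solve the latter problem in two variables, for every Newton polygon and for general upper semicontinuous weights. The extremal polynomial is unique up to rotations, defines a Harnack curve, and is characterized by equioscillation. Bojanov's theorem and the homeomorphism and intertwining theorems of Farkas, Nagy and R\'ev\'esz have counterparts in this setting. We also prove a sharp two-variable form of the Goldberg--Fenton theorem on entire functions of growth $\sigma\log^2r$. The extremal functions come from theta functions of genus two, and, unlike in one variable, a positive lower bound exists only for $\sigma<1/(2\pi)$.
\end{abstract}

\maketitle

\section{Introduction}

The following result is due to Bojanov \cite{Bojanov} for $w\equiv1$, and to Farkas, Nagy and R\'ev\'esz \cite{FNR} in general.

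\begin{theorem}\label{thm:old}
Let $\nu_1,\dots,\nu_n$ be positive integers and let $w>0$ be upper semicontinuous on $[a,b]$. Exactly one of the polynomials $P(t)=\prod_j(t-t_j)^{\nu_j}$, $a\le t_1\le\dots\le t_n\le b$, minimizes $\max_{[a,b]}w|P|$. It is the only one for which $w|P|$ has the same maximum on all $n+1$ intervals cut out by the nodes.
\end{theorem}

Real exponents and more general kernels are also treated in \cite{FNR}, where it is further shown that the interval maxima of two different node systems always intertwine: neither system has all its maxima below those of the other. By \cite{Homeo}, the ratios of the maxima are global coordinates for the nodes. These results, as well as the recent related work on interpolation \cite{NSR,RS}, depend on the order of the real line. For the uniform norm in several variables even uniqueness fails in general, since there are no Haar systems \cite{Mairhuber}.

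There is, however, another way to read Theorem \ref{thm:old}. Suppose $a>0$. On the circle $|z|=r$ we have $\prod_j|z-\zeta_j|\ge\prod_j\bigl|r-|\zeta_j|\bigr|$. Hence the weighted Chebyshev problem amounts to minimizing $\sup_r w(r)\min_{|z|=r}|f(z)|$ over monic complex polynomials $f$ of given degree. Bojanov's problem adds the requirement that the zeros lie on circles in groups of $\nu_1,\dots,\nu_n$. We show that in this form the theory extends to two variables.

For $x\in\RR^2$ let $\TT_x:=\{z\in\CC^2:|z_1|=e^{x_1},\,|z_2|=e^{x_2}\}$, and put
\[
m(x,f):=\min_{\TT_x}|f|,\qquad M(x,f):=\max_{\TT_x}|f|,\qquad N_f(x):=\int_{\TT_x}\log|f|,
\]
the integral being taken with respect to the invariant probability measure. Here is a special case of our results.

\begin{theorem}\label{thm:model}
Let $n\ge1$ and let $w>0$ be upper semicontinuous on $\RR^2$, with $w(x)(1+e^{x_1}+e^{x_2})^n\to0$ as $|x|\to\infty$. Among the complex polynomials $f(z_1,z_2)$ of degree $n$ in which $z_1^n$ has coefficient $1$, there is one, $T$, minimizing $\sup_xw(x)m(x,f)$. It is unique up to rotations of the variables and a unimodular factor.

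It can be chosen real, and then it defines a nonsingular simple Harnack curve of degree $n$. The set $\{x:m(x,T)>0\}$ has $\binom{n+2}2$ components, and $w(x)m(x,T)$ has the same maximum on each of them. These properties characterize $T$.
\end{theorem}

Thus the part of the polynomials with positive zeros is played by the curves with the maximal number of ovals that Harnack constructed in 1876.

The method behind Theorem \ref{thm:old} was created by Fenton \cite{FentonEnt,Fenton} for a conjecture of Barry \cite{Barry}, which Goldberg \cite{Goldberg} had proved independently. The result says that an entire function $f\not\equiv0$ with $\log\max_{|z|=r}|f|\le(\sigma+o(1))\log^2r$ satisfies
\[
\limsup_{r\to\infty}\frac{\min_{|z|=r}|f|}{\max_{|z|=r}|f|}\ge\prod_{k\ge1}\Bigl(\frac{1-q^{2k-1}}{1+q^{2k-1}}\Bigr)^2,\qquad q:=e^{-1/(4\sigma)}.
\]
The constant is sharp and comes from Jacobi's theta function. In two variables the zeros form a curve, so even the existence of a zero-free torus is in question. With the same $q$ put
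\[
\Theta(z):=\sum_{j,k\in\ZZ}(-1)^{jk+j+k}q^{j^2+k^2}z_1^jz_2^k,\qquad C(\sigma):=\Theta(1,1)\,e^{-N_\Theta(0)}.
\]

\begin{theorem}\label{thm:Barry}
Let $f\not\equiv0$ be entire in $\CC^2$, with $\log M(x,f)\le(\sigma+o(1))|x|^2$ as $|x|\to\infty$. If $0<\sigma<1/(2\pi)$, then $C(\sigma)>0$ and
\[
\limsup_{x_1,x_2\to+\infty}\frac{m(x,f)}{e^{N_f(x)}}\ge C(\sigma),\qquad
\limsup_{x_1,x_2\to+\infty}\frac{m(x,f)}{M(x,f)}\ge C(\sigma)^2 .
\]
For every such $\sigma$ the first inequality is an equality for some $f$. For every $\sigma\ge1/(2\pi)$ there is an $f$ for which both upper limits are $0$.
\end{theorem}

The sharp comparison is with the geometric mean. We do not determine the best constant in the second inequality; it lies between $C(\sigma)^2$ and $C(\sigma)$.

We rely on the theory of amoebas. Passare and Rullg\aa rd \cite{PR} bounded the Monge--Amp\`ere measure of $N_f$ from below, and Mikhalkin and Rullg\aa rd \cite{MR}, building on \cite{Mikhalkin}, showed that equality characterizes Harnack curves. These curves are also the spectral curves of dimer models \cite{KOS}. Kenyon and Okounkov \cite{KO} parametrized them by the areas of the holes and the distances between the tentacles of their amoebas, and solved an extremal problem for $N_f$ within this class; see Olarte \cite{Olarte} for general polygons. Those results concern the averages $N_f$. The main new step here, Lemmas \ref{lem:coeff} and \ref{lem:major}, turns an inequality between averages into a sharp pointwise inequality. It replaces the projection of the zeros to a ray.

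\section{The basic setting}

Points of $(\CC^*)^2$ are multiplied coordinatewise. We write $z^\alpha=z_1^{\alpha_1}z_2^{\alpha_2}$, $e^x=(e^{x_1},e^{x_2})$, $\Log z=(\log|z_1|,\log|z_2|)$, and $|S|$ for the area of a set $S$. Let $\cO$ be the class of holomorphic $f\not\equiv0$ on $(\CC^*)^2$ with $\log M(x,f)\le C_f(1+|x|^2)$. We write $f\sim g$ if $g(z)=cf(\zeta z)$ with $|c|=1$ and $\zeta\in\TT_0$.

The \emph{Ronkin function} $N_f$ is finite and convex. If $f_k\to f\not\equiv0$ locally uniformly, then $\log|f_k|\to\log|f|$ in $L^1_{\rm loc}$, so by convexity $N_{f_k}\to N_f$ locally uniformly. The \emph{amoeba} of $f$ is $\cA_f:=\{x:m(x,f)=0\}$. For $x\notin\cA_f$ the winding numbers of $f$ along the two coordinate circles of $\TT_x$ form a vector $\alpha\in\ZZ^2$. Let $E_\alpha(f)$ be the set of all $x$ giving $\alpha$. If it is not empty, we call it the \emph{cell of order $\alpha$}. Put
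\[
\rho_\alpha(f):=\inf_x\bigl(N_f(x)-\alpha\cdot x\bigr).
\]
Then $E_\alpha(f)$ is the interior of the set where this infimum is attained \cite{FPT,PR}, so it is convex. Over a cell there is an absolutely convergent expansion
\begin{equation}\label{eq:exp}
f(z)=c\,z^\alpha\exp\Bigl(-\sum_{\gamma\in\ZZ^2\setminus\{0\}}b_\gamma(f)z^\gamma\Bigr),\qquad |c|=e^{\rho_\alpha(f)}.
\end{equation}

We call $T\in\cO$ a \emph{Harnack function} if
\begin{enumerate}
\item[(H1)] its Laurent coefficients are real, and its exponents do not lie on a line;
\item[(H2)] its zero divisor has no multiple component;
\item[(H3)] any two of its zeros on the same torus $\TT_x$ are equal or complex conjugate.
\end{enumerate}
All these notions are compatible with multiplication by monomials, with the substitutions $z\mapsto e^az$ ($a\in\RR^2$), and with monomial changes of variables from $GL_2(\ZZ)$.

Fix a convex lattice polygon $\Delta$ with $|\Delta|>0$, and put $A:=\Delta\cap\ZZ^2$ and $h(x):=\max_{\alpha\in A}\alpha\cdot x$. Let $\cP$ be the space of complex Laurent polynomials $f=\sum_{\alpha\in A}c_\alpha z^\alpha$. For $0\ne f\in\cP$ we have $N_f\le h+O(1)$, so the orders of its cells lie in $A$. For a vertex $v$ of $\Delta$, the cell of order $v$ exists if and only if $c_v\neq0$, and then $\rho_v(f)=\log|c_v|$ \cite{FPT,PR}. Hence $N_f=h+O(1)$ if no vertex coefficient vanishes, that is, if $f$ has Newton polygon $\Delta$. We fix one vertex $v_0$ and call $f$ \emph{monic} if $|c_{v_0}|=1$.

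Let $\cH$ be the set of Harnack functions in $\cP$ with Newton polygon $\Delta$, and let $\cH^\circ$ consist of those having a cell of every order $\alpha\in A$. We use the following facts from \cite{Mikhalkin} and \cite[Theorem 1 and its proof]{MR}; see also \cite{KO,Olarte}.

\begin{proposition}\label{prop:H}
{\rm(a)} A real polynomial $T$ with Newton polygon $\Delta$ belongs to $\cH$ if and only if $|\cA_T|=\pi^2|\Delta|$.

{\rm(b)} $\cH^\circ$ is the set of equations of nonsingular simple Harnack curves with Newton polygon $\Delta$ that are transversal to the toric boundary. In particular, it is a nonempty open subset of $\RR^A$.
\end{proposition}

A \emph{weight} is an upper semicontinuous function $w:\RR^2\to[0,\infty)$ such that
\begin{equation}\label{eq:decay}
w(x)e^{h(x)}\to0\qquad(|x|\to\infty).
\end{equation}
For $f\in\cP$ and $\alpha\in A$ define the \emph{cell maxima}
\[
W_\alpha(f):=\sup_{x\in E_\alpha(f)}w(x)m(x,f),\qquad \Wol:=\max_{\alpha\in A}W_\alpha,\qquad\Wul:=\min_{\alpha\in A}W_\alpha,
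\]
with $W_\alpha(f):=0$ if there is no such cell. Thus $\Wol(f)=\sup_xw(x)m(x,f)$. A positive $W_\alpha(f)$ is attained, by \eqref{eq:decay} and because $m(\cdot,f)$ vanishes on the boundary of a cell. If $x\in E_\alpha(f)$ and $M(x,f-g)<m(x,f)$, then $x\in E_\alpha(g)$ by Rouch\'e's theorem. Therefore $|W_\alpha(f)-W_\alpha(g)|\le\sup_xw(x)M(x,f-g)$, and $W_\alpha$ is continuous on $\cP$.

As in \cite{FNR}, we introduce the \emph{regularity set}
\[
Y:=\{T\in\cH:\Wul(T)>0\}\subseteq\cH^\circ .
\]
It is open in $\RR^A$. The weight is \emph{admissible} if $Y\neq\emptyset$. Every positive weight is admissible, but an admissible weight may also have finite support.

\section{Comparison lemmas}

For a convex function $\varphi$ on $\RR^2$ let $\MA(\varphi)(S):=|\partial\varphi(S)|$ be its Monge--Amp\`ere measure. It depends weakly continuously on $\varphi$. The comparison principle states that if $\MA(\varphi_1)\ge\MA(\varphi_2)$ on a bounded open set $\Omega$, then $\max_{\overline\Omega}(\varphi_1-\varphi_2)$ is attained on $\partial\Omega$. For both facts see \cite[Chapter 1]{Gutierrez}.

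For polynomials the first lemma is contained in \cite{PR,MR}. We need it for transcendental functions too, so we recall the argument.

\begin{lemma}[\textbf{Density lemma}]\label{lem:MA}
{\rm(a)} If $f\in\cO$, then $\MA(N_f)(S)\ge\pi^{-2}|S\cap\cA_f|$ for all Borel sets $S$.

{\rm(b)} If $f$ is a Harnack function, then equality holds, and $\Log$ maps the non-real zeros of $f$ into the interior of $\cA_f$.
\end{lemma}

\begin{proof}
(a) Call $x$ regular if, near each zero on $\TT_x$, the zero set is a smooth curve on which $\Log$ is a local diffeomorphism. By Sard's theorem the regular points form an open set of full measure. Over a neighborhood of such a point the curve consists of finitely many sheets. On a sheet with local parameter $\zeta$ put $a_i:=d\log z_i/d\zeta$. The Jacobian of $\Log$ has modulus $|\im a_1\overline{a_2}|$.

By Jensen's formula in $z_2$, the distribution $\partial_2^2N_f$ is the image under $\Log$ of the measure $\frac1{2\pi}dx_1\,d\arg z_1$ on the curve, whose density in the parameter $\zeta$ is $|a_1|^2/(2\pi)$. Using this in other monomial coordinates as well, we find that the Hessian of $N_f$ is the quadratic form
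\begin{equation}\label{eq:hess}
\xi\mapsto\sum_{\text{sheets}}\frac{|\xi_2a_1-\xi_1a_2|^2}{2\pi|\im a_1\overline{a_2}|},
\end{equation}
where the sheets are counted with multiplicity. Each term is positive definite with determinant $(2\pi)^{-2}$. There cannot be exactly one term, since the indices of the zeros of a map $\TT_x\to\CC$ add up to $0$. As $\sqrt{\det}$ is superadditive, the determinant is at least $\pi^{-2}$ at the regular points of $\cA_f$.

(b) Let $U$ be the image of the non-real zeros under $\Log$, and let $p$ be such a zero. By (H3), $\Log$ is an injective harmonic map on each local branch through $p$. By Lewy's theorem \cite{Lewy} its Jacobian does not vanish. So each branch is smooth and covers a neighborhood of $\Log p$, and by (H3) there is only one branch. Thus $U$ is open, and over $U$ the sum \eqref{eq:hess} has two terms. They come from conjugate sheets and are equal, so the determinant is $\pi^{-2}$.

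Let $x\notin U$. Both one-sided derivatives of $N_f$ in $x_2$ equal the average over $\theta$ of the winding number of $f(e^{x_1+i\theta},\cdot)$ on $|z_2|=e^{x_2}$. This number is constant for $0<|\theta|<\pi$. Hence $\partial_2N_f(x)$ is an integer, and so is $\partial_1N_f(x)$. Therefore $\MA(N_f)$ has no mass outside $U$, and (b) follows with the help of (a).
\end{proof}

\begin{corollary}\label{cor:closed}
If $T_k\in\cH$, $T_k\to T$, and $T$ has Newton polygon $\Delta$, then $T\in\cH$.
\end{corollary}

\begin{proof}
The measure $\MA(N_T)$ is carried by $\cA_T$, and has mass $|\Delta|$ because $N_T=h+O(1)$. Its density is at most $\pi^{-2}$ by weak convergence, and at least $\pi^{-2}$ on $\cA_T$. So Proposition \ref{prop:H}(a) applies.
\end{proof}

\begin{lemma}[\textbf{Contact lemma}]\label{lem:contact}
Let $f\in\cO$, let $\varphi$ be convex with $\MA(\varphi)(S)\le\pi^{-2}|S|$ for all Borel sets $S$, and suppose $N_f-\varphi\to-\infty$ at infinity. Then $N_f-\varphi$ attains its maximum in the closure of some cell of $f$.
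\end{lemma}

\begin{proof}
Let $d$ be the maximum. A bounded set meets only finitely many cells, since $\nabla N_f$ is locally bounded. So if the assertion fails, the bounded open set $\Omega:=\{N_f-\varphi>d-\delta\}$ lies in $\cA_f$ for small $\delta>0$. By Lemma \ref{lem:MA} we have $\MA(N_f)\ge\MA(\varphi)$ on $\Omega$, and the comparison principle gives $d\le d-\delta$.
\end{proof}

\begin{lemma}[\textbf{Coefficient lemma}]\label{lem:coeff}
Let $f\in\cO$ and $x\in E_\alpha(f)$. For $\gamma\in\ZZ^2\setminus\{0\}$ put
\begin{align*}
\psi_\gamma(t)&:=\inf\{N_f(y)-\alpha\cdot y-\rho_\alpha(f):\ \gamma\cdot y=t\},\\
I_\gamma(f)&:=\int_{\gamma\cdot x}^\infty e^{-t}\psi_\gamma(t)\,dt .
\end{align*}

{\rm(a)} The coefficients in \eqref{eq:exp} satisfy $|b_\gamma(f)|\le I_\gamma(f)$.

{\rm(b)} If $f$ is a Harnack function, then there is an $\varepsilon\in\{\pm1\}^2$ such that $\varepsilon^\gamma b_\gamma(f)=I_\gamma(f)$ for all $\gamma$.
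\end{lemma}

\begin{proof}
Dividing by a monomial and a positive constant, we may assume $\alpha=0$ and $\rho_0(f)=0$.

(a) After a monomial change of variables $\gamma=(k,0)$ with $k\ge1$. Write $b_j:=b_{(j,0)}(f)$ and
\[
u(\zeta,s):=\frac1{2\pi}\int_0^{2\pi}\log|f(\zeta,e^{s+i\theta})|\,d\theta,\qquad V(\zeta):=\inf_{s\in\RR}u(\zeta,s).
\]
The function $u(\zeta,\re\omega)$ is plurisubharmonic on $\CC^*\times\CC$ and independent of $\im\omega$. By Kiselman's minimum principle \cite{Kiselman}, $V$ is therefore subharmonic on $\CC^*$ or identically $-\infty$. If $\log|\zeta|$ is near $x_1$, then \eqref{eq:exp} shows that the convex function $u(\zeta,\cdot)$ is constant near $x_2$, and hence that
\[
V(\zeta)=-\re\sum_{j\ne0}b_j\zeta^j .
\]
It follows that $V+\re\sum_{j<0}b_j\zeta^j$ extends from $|\zeta|\ge e^{x_1}$ to a subharmonic function $\widetilde V$ on $\CC$, equal to $-\re\sum_{j>0}b_j\zeta^j$ near the disc $|\zeta|\le e^{x_1}$. Since $f\in\cO$, this function has order zero. Hadamard's theorem for subharmonic functions \cite[Chapter 4]{HK} gives $\widetilde V(\zeta)=\int\log|1-\zeta/\omega|\,d\mu(\omega)$, where $\mu$ is the Riesz measure of $V$ on $|\omega|>e^{x_1}$. Comparing coefficients,
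\begin{equation}\label{eq:moment}
b_k=\frac1k\int\omega^{-k}\,d\mu(\omega).
\end{equation}
For $t\ge x_1$ let $n(t)$ be the mean of $V$, or equivalently of $\widetilde V$, over $|\zeta|=e^t$. Then $n(t)=\int(t-\log|\omega|)_+\,d\mu(\omega)$, and by the definition of $V$
\begin{equation}\label{eq:mean}
n(t)\le\inf_sN_f(t,s)=\psi_\gamma(kt).
\end{equation}
Therefore
\begin{equation}\label{eq:chain}
|b_k|\le\frac1k\int|\omega|^{-k}\,d\mu(\omega)=k\int_{x_1}^\infty e^{-kt}n(t)\,dt\le I_\gamma(f).
\end{equation}

(b) \textbf{Step 1: the sign vector.} The cell $E_0$ contains no line. Otherwise the convergence in \eqref{eq:exp} would force $b_\gamma=0$ for all $\gamma$ not orthogonal to that line, contrary to (H1). So $\partial E_0$ is nonempty and connected. By Lemma \ref{lem:MA}(b) and (H3), over each of its points there is exactly one zero, and it is real. The four closed sets $\{y\in\partial E_0:f(\varepsilon e^y)=0\}$, $\varepsilon\in\{\pm1\}^2$, thus partition $\partial E_0$, and only one is nonempty. This defines $\varepsilon$ in a way compatible with monomial changes of variables. So we may again take $\gamma=(k,0)$.

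\smallskip
\textbf{Step 2: the moduli of the zeros.} By (H3), $f(\zeta,\cdot)$ never vanishes identically. The function $u(\zeta,\cdot)$ is piecewise linear. Its slope at $s$ is the winding number of $f(\zeta,\cdot)$ on $|z_2|=e^s$, and it jumps by the number of zeros on that circle. Define, with values in $[-\infty,\infty]$,
\[
L(\zeta):=\sup\{s:\partial_su(\zeta,s)<0\},\qquad R(\zeta):=\inf\{s:\partial_su(\zeta,s)>0\}.
\]
Then $L\le R$, and both functions are invariant under conjugation. They are continuous, because the winding number on a zero-free circle is locally constant in $\zeta$. A finite value of either function is $\log|z_2|$ for a zero $(\zeta,z_2)$ of $f$.

Write $f=\sum_jf_j(z_1)z_2^j$. By (H1) we may assume, replacing $z_2$ by $1/z_2$ if necessary, that $f_j\not\equiv0$ for some $j>0$. Also $f_j\not\equiv0$ for some $j\le0$, since $E_0\neq\emptyset$. If $R(\zeta)=+\infty$, then near $z_2=\infty$ we have $f(\zeta,z_2)=z_2^\ell e^{g(z_2)}$ with $\ell\le0$, and $g$ is bounded by the growth condition. So $f_j(\zeta)=0$ for all $j>0$. In the same way $R(\zeta)=-\infty$ implies $f_j(\zeta)=0$ for all $j\le0$. Hence $R$ is finite outside a discrete set.

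By (H3) the function $\theta\mapsto R(e^{t+i\theta})$ takes each finite value at most once on $[0,\pi]$. So it is strictly monotone, and by continuity the direction does not depend on $t$. Thus there is an $\eta=\pm1$ such that on every circle $|\zeta|=e^t$ the minimum of $R$ is attained only at $\eta e^t$.

For $t=x_1$ we have $L<x_2<R$ on the circle. So $s_1:=R(\eta e^{x_1})$ is finite, the tori over $\{x_1\}\times[x_2,s_1)$ are zero-free, and $(x_1,s_1)\in\partial E_0$. The zero over this point has first coordinate $\eta e^{x_1}$. Hence $\eta=\varepsilon_1$.

\smallskip
\textbf{Step 3: on every circle $|\zeta|=e^t$ we have $\max L\le\min R$.} Otherwise each $s\in(\min R,\max L)$ is a value of both $L$ and $R$ on the upper half-circle. By (H3) they take it at the same point $\zeta$, and $\zeta$ is non-real for all but two values of $s$. The slope of $u(\zeta,\cdot)$ jumps by at least $2$ at $s$. By (H3) again, this is due to a multiple zero of $f(\zeta,\cdot)$. So the analytic set $\{f=\partial f/\partial z_2=0\}$ is uncountable and contains a curve. By (H2), $z_1$ is constant on that curve, which contradicts (H3).

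\smallskip
\textbf{Step 4: conclusion.} Fix $t$ and put $s^*:=R(\eta e^t)<+\infty$. By Step 3, $L\le s^*\le R$ on the whole circle, so $V=u(\cdot,s^*)$ there; for $s^*=-\infty$ this is understood as a decreasing limit. Integration shows that \eqref{eq:mean} is an equality.

If $L(\zeta)<s<R(\zeta)$, then near $\zeta$ the function $V=u(\cdot,s)$ is harmonic. So $\mu$ is carried by $\{L=R\}$. By Step 3 a point of this set minimizes $R$ on its circle, so it lies on the ray $\varepsilon_1\cdot(0,\infty)$. Now \eqref{eq:moment} and \eqref{eq:chain} give $\varepsilon_1^kb_k=I_\gamma(f)$.
\end{proof}

By (b), a Harnack function $T$ attains its minimum modulus on $\TT_x$, $x\in E_\alpha(T)$, at the real point $\varepsilon e^x$, and
\begin{equation}\label{eq:minT}
N_T(x)-\log m(x,T)=\sum_{\gamma\ne0}|b_\gamma(T)|e^{\gamma\cdot x}.
\end{equation}

\begin{lemma}[\textbf{Majorant lemma}]\label{lem:major}
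Let $f\in\cO$ and a Harnack function $T$ both have a cell of order $\alpha$, and suppose that
\[
N_f-N_T\le\rho_\alpha(f)-\rho_\alpha(T)=:\log\lambda\qquad\text{on }\RR^2 .
\]
Then $E_\alpha(T)\subseteq E_\alpha(f)$, and for $x\in E_\alpha(T)$ and $z\in\TT_x$
\begin{equation}\label{eq:major}
\bigl|\log|f(z)|-N_f(x)\bigr|\le N_T(x)-\log m(x,T).
\end{equation}
In particular $m(x,f)\ge\lambda\,m(x,T)$, with strict inequality unless $f\sim\lambda T$.
\end{lemma}

\begin{proof}
We have $0\le N_f(y)-\alpha\cdot y-\rho_\alpha(f)\le N_T(y)-\alpha\cdot y-\rho_\alpha(T)$ for all $y$. This gives the inclusion of the cells and, by Lemma \ref{lem:coeff},
\[
|b_\gamma(f)|\le I_\gamma(f)\le I_\gamma(T)=\varepsilon^\gamma b_\gamma(T).
\]
Since $\log|f(z)|-N_f(x)=-\re\sum b_\gamma(f)z^\gamma$, inequality \eqref{eq:major} follows from \eqref{eq:minT}. On $E_\alpha(T)$ we have $N_f-N_T=\log\lambda$, so $m(x,f)\ge\lambda m(x,T)$. If $|f(\zeta e^x)|=\lambda m(x,T)$ with $\zeta\in\TT_0$, then $b_\gamma(f)\zeta^\gamma=b_\gamma(T)\varepsilon^\gamma$ for every $\gamma$. By \eqref{eq:exp} this means $f(\zeta z)=cT(\varepsilon z)$ with $|c|=\lambda$.
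\end{proof}

\section{Intertwining and equioscillation}

For $0\neq f\in\cP$ and $T\in\cH$ put $\lambda(f,T):=\exp\sup(N_f-N_T)<\infty$. Clearly
\begin{equation}\label{eq:rho}
\rho_\alpha(f)-\rho_\alpha(T)\le\log\lambda(f,T)\qquad(\alpha\in A).
\end{equation}
In particular $\lambda(f,T)\ge1$ if both polynomials are monic. The next theorem involves no weight.

\begin{theorem}[\textbf{Comparison theorem}]\label{thm:comp}
Let $0\ne f\in\cP$, $T\in\cH$ and $\lambda:=\lambda(f,T)$. Then $f$ has a cell $E_\alpha(f)\supseteq E_\alpha(T)$ such that
\[
m(x,f)\ge\lambda\,m(x,T)\qquad\text{for all }x\in E_\alpha(T).
\]
The inequality is strict unless $f\sim\lambda T$.
\end{theorem}

\begin{proof}
Take an interior point $\kappa$ of $\Delta$, and $c\in\RR$ with $\varphi(x):=N_T(x)-\kappa\cdot x+c\ge0$. For $\delta>0$ put $\varphi_\delta(x):=(1+\delta)^2\varphi(x/(1+\delta))$. This scaling preserves the bound $\pi^{-2}$ for the density of the Monge--Amp\`ere measure, and
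\[
N_f(x)-\kappa\cdot x-\varphi_\delta(x)\le-\delta\bigl(h(x)-\kappa\cdot x\bigr)+O(1)\to-\infty .
\]
By Lemma \ref{lem:contact} the left-hand side is maximal at a point $y$ in the closure of a cell $E_\alpha(f)$. There $N_f(y)=\rho_\alpha(f)+\alpha\cdot y$, while
\[
\varphi_\delta(y)\ge(1+\delta)\varphi\bigl(y/(1+\delta)\bigr)\ge(1+\delta)(\rho_\alpha(T)+c)+(\alpha-\kappa)\cdot y .
\]
Hence $N_f(x)-\kappa\cdot x-\varphi_\delta(x)\le\rho_\alpha(f)-(1+\delta)(\rho_\alpha(T)+c)$ for all $x$. The same $\alpha\in A$ occurs along a sequence $\delta\to0$, and in the limit $N_f-N_T\le\rho_\alpha(f)-\rho_\alpha(T)$. By \eqref{eq:rho} the right-hand side equals $\log\lambda$. If $E_\alpha(T)$ is empty there is nothing more to prove; otherwise apply Lemma \ref{lem:major}.
\end{proof}

Evaluating at a point where $W_\alpha(T)$ is attained, we obtain the weighted form.

\begin{corollary}\label{cor:weighted}
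Let $w$ be a weight, $0\neq f\in\cP$, $T\in\cH$ and $\lambda:=\lambda(f,T)$. Suppose that $W_\alpha(T)>0$ whenever $f$ has a cell of order $\alpha$. Then $W_\alpha(f)\ge\lambda W_\alpha(T)$ for one such $\alpha$, with strict inequality unless $f\sim\lambda T$.
\end{corollary}

In the rest of this section $w$ is admissible. For $T\in Y$ the corollary applies to every $f\ne0$, and gives
\begin{equation}\label{eq:apriori}
N_f\le N_T+\log\bigl(\Wol(f)/\Wul(T)\bigr).
\end{equation}
The function $f\mapsto e^{N_f(0)}$ is continuous, positive and homogeneous of degree one on $\cP\setminus\{0\}$. Hence \emph{a subset of $\cP$ on which $\Wol$ is bounded is itself bounded}.

\begin{theorem}[\textbf{Intertwining theorem}]\label{thm:inter}
If $T\in Y$ and $f\in\cP$ are monic and $f\not\sim T$, then $W_\alpha(f)>W_\alpha(T)$ for some $\alpha\in A$. If also $f\in Y$, then $W_\beta(f)<W_\beta(T)$ for some $\beta\in A$.
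\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:weighted}, noting that $\lambda\ge1$. For the second claim interchange $f$ and $T$.
\end{proof}

\begin{theorem}[\textbf{Homeomorphism theorem}]\label{thm:homeo}
The map $\mathbf W:=(W_\alpha)_{\alpha\in A}$ induces a homeomorphism of $Y/\!\sim$ onto $(0,\infty)^A$.
\end{theorem}

\begin{proof}
Equivalent polynomials have the same cell maxima. Conversely, let $T,T'\in Y$ and $\mathbf W(T)=\mathbf W(T')$. At least one of $\lambda(T,T')$ and $\lambda(T',T)$ is $\ge1$, so Corollary \ref{cor:weighted} gives $T\sim T'$.

Next, $\mathbf W$ is locally injective on $Y$. Indeed, if $T(z)$ and $cT(\zeta z)$ both lie in $Y$, then $c\zeta^v=\pm1$ for all vertices $v$, which leaves finitely many pairs $(c,\zeta)$. So it suffices to see that no nontrivial pair fixes $T$. If one did, then $\zeta\neq(1,1)$, and (H3) would give $\zeta p=\overline p$ for all zeros $p$. Both coordinates would then have locally constant arguments along a holomorphic curve, which is impossible.

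By invariance of domain $\mathbf W$ is an open map on $Y$. To see that its image is closed in $(0,\infty)^A$, let $T_k\in Y$ and $\mathbf W(T_k)\to\mathbf a\in(0,\infty)^A$. The sequence $(T_k)$ is bounded, and a limit point $T$ satisfies $\mathbf W(T)=\mathbf a$. So $T$ has all cells, and in particular has Newton polygon $\Delta$. By Corollary \ref{cor:closed}, $T\in Y$. Thus $\mathbf W$ is continuous, open and onto, and its fibers are the equivalence classes.
\end{proof}

\begin{theorem}[\textbf{Minimax and maximin}]\label{thm:minimax}
Up to equivalence there is exactly one monic $T^*\in Y$ whose cell maxima are all equal. Let $W^*$ be their common value. For monic $f\in\cP$ and monic $T\in\cH$, neither equivalent to $T^*$,
\[
\Wul(T)<W^*<\Wol(f).
\]
Moreover, $N_f\le N_{T^*}+\log(\Wol(f)/W^*)$ on $\RR^2$ for every $f\in\cP\setminus\{0\}$.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{thm:homeo} and the homogeneity of $\mathbf W$. The strict inequalities follow from Theorem \ref{thm:inter}, the first being trivial for $T\notin Y$. The last assertion is \eqref{eq:apriori}.
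\end{proof}

Taking the triangle with vertices $(0,0)$, $v_0=(n,0)$, $(0,n)$, and recalling Proposition \ref{prop:H}(b), we obtain Theorem \ref{thm:model}.

\section{A discussion of conditions}

In these examples $v_0=(0,0)$ and $r_i=e^{x_i}$.

\begin{example}[\textbf{Decay and admissibility}]
Let $\cP$ consist of the polynomials of degree at most one, and let $f=1+az_1+bz_2$. For $w=1/\max(1,r_1,r_2)$, which just fails \eqref{eq:decay}, we have $\Wol(f)=\max(1,|a|,|b|)$. So all choices with $|a|,|b|\le1$ are extremal. If instead $w$ is the indicator function of a small closed disc about $0$, then $\Wol(f)=0$ whenever $|a|$ and $|b|$ are close to $1$. Thus neither condition can be dropped from the uniqueness statement.
\end{example}

\begin{example}[\textbf{The Harnack property}]\label{ex:square}
Let $\Delta=[0,1]^2$, $w>0$, and
\[
T=1-z_1-z_2-z_1z_2,\qquad f=(1-z_1)(1-z_2).
\]
Then $T\in\cH^\circ$. Its cells are the sets where one of $1,r_1,r_2,r_1r_2$ exceeds the sum of the other three, and $m(x,T)$ is the excess. On each of them $m(x,f)=|1-r_1||1-r_2|>m(x,T)$. Hence $W_\alpha(f)>W_\alpha(T)$ for all $\alpha$. So the second part of Theorem \ref{thm:inter} fails if $f$ is merely real with all cells present.
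\end{example}

\begin{example}[\textbf{The maximum modulus}]
For the pair in Example \ref{ex:square} we have $N_f=h\le N_T$, but $M(0,f)=4>2\sqrt2=M(0,T)$. In one variable, moving the zeros to a ray both lowers the minimum modulus and raises the maximum modulus. In two variables only the first effect has an analogue. This is why our method is sharp for $m/e^{N}$ rather than for $m/M$.
\end{example}

\section{Applications}

\subsection{Bojanov's problem in two variables}

In one variable, a circle carrying $\nu$ zeros corresponds to $\nu-1$ missing cells. So prescribing the multiplicities means allowing only cells of the orders $0,\nu_1,\nu_1+\nu_2,\dots$. Accordingly, let $B\subseteq A$ contain the vertices of $\Delta$, and let $\cP_B$ be the set of monic $f\in\cP$ all of whose cells have orders in $B$. For a Harnack curve, a missing interior order corresponds to an isolated real double point, and a missing boundary order to a tangency with the toric boundary \cite{KO,Olarte}.

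\begin{theorem}
Let $w$ be a positive weight. Up to equivalence, $\Wol$ has exactly one minimizer in $\cP_B$. It is the only $T\in\cH\cap\cP_B$, up to equivalence, for which the numbers $W_\alpha(T)$, $\alpha\in B$, are all equal.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:homeo} there are $T_k\in Y$ with $W_\alpha(T_k)=1$ for $\alpha\in B$ and $W_\alpha(T_k)=1/k$ otherwise. This sequence is bounded. A limit point $T$ has cell maxima $1$ on $B$ and $0$ elsewhere. Since $w>0$, the orders of its cells are exactly the elements of $B$. As $B$ contains the vertices, $T\in\cH$ by Corollary \ref{cor:closed}. After scaling, $T$ is monic and has the stated property.

Now let $T\in\cH\cap\cP_B$ be any polynomial with this property. The common value is positive, since vertex cells exist. So Corollary \ref{cor:weighted} applies to every $f\in\cP_B$, with $\lambda\ge1$. It gives $\Wol(f)>\Wol(T)$ unless $f\sim T$.
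\end{proof}

\subsection{Barry's problem in two variables}

Let $Q$ be a real symmetric positive definite $2\times2$ matrix. Put $\chi(\alpha):=(-1)^{\alpha_1\alpha_2+\alpha_1+\alpha_2}$, which is $1$ on $2\ZZ^2$ and $-1$ elsewhere, and
\[
\Theta_Q(z):=\sum_{\alpha\in\ZZ^2}\chi(\alpha)e^{-\frac12\alpha\cdot Q^{-1}\alpha}z^\alpha,\qquad C_Q:=\Theta_Q(1,1)e^{-N_{\Theta_Q}(0)}.
\]
The number $C_Q$ depends continuously on $Q$, and $Q=2\sigma I$ gives $\Theta$ and $C(\sigma)$. We have $\Theta_Q(1/z)=\Theta_Q(z)$. With $\ell_\beta:=((-1)^{\beta_2},(-1)^{\beta_1})\,e^{Q^{-1}\beta}$, a shift of the summation index gives
\begin{equation}\label{eq:quasi}
\Theta_Q(\ell_\beta z)=\chi(\beta)e^{\frac12\beta\cdot Q^{-1}\beta}z^\beta\,\Theta_Q(z)\qquad(\beta\in\ZZ^2).
\end{equation}
So $N_{\Theta_Q}(x)$ and $\log M(x,\Theta_Q)$ differ from $\frac12x\cdot Qx$ by functions with period lattice $Q^{-1}\ZZ^2$. In particular $\Theta_Q\in\cO$.

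\begin{lemma}[\textbf{Theta lemma}]\label{lem:theta}
If $\det Q\ge\pi^{-2}$, then $\Theta_Q$ has a zero on every torus $\TT_x$. If $\det Q<\pi^{-2}$, then $\Theta_Q$ is a Harnack function, $Q^{-1}\alpha\in E_\alpha(\Theta_Q)$ for all $\alpha\in\ZZ^2$, and at these points $m(x,\Theta_Q)e^{-N_{\Theta_Q}(x)}$ attains its maximum, which is $C_Q>0$.
\end{lemma}

\begin{proof}
If $\det Q<\pi^{-2}$, then $\Theta_Q$ has a cell, by Lemma \ref{lem:contact} with $\varphi=\frac{1+\delta}2x\cdot Qx$ and small $\delta>0$. From now on we assume only that a cell exists. We derive $\det Q<\pi^{-2}$ and the other assertions.

By \eqref{eq:quasi}, $E_\alpha=E_0+Q^{-1}\alpha$. The cell $E_0$ is convex and symmetric about $0$, so $Q^{-1}\alpha\in E_\alpha$. Thus the tori over $Q^{-1}\ZZ^2$ are zero-free. Since $\ell_\beta$ has positive coordinates only for $\beta\in2\ZZ^2$, it follows that
\begin{equation}\label{eq:notperiod}
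e^{2x}\notin\Lambda:=\{\ell_\beta:\beta\in\ZZ^2\}\qquad\text{for }x\in\cA_{\Theta_Q}.
\end{equation}

Our function is Riemann's theta function with period matrix
$\bigl(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\bigr)+\frac{i}{2\pi}Q^{-1}$.
Its zeros form the theta divisor $D$ of the principally polarized abelian surface $X:=(\CC^*)^2/\Lambda$. We use the following classical facts \cite{BL}: $D$ is reduced, $D\cdot D=2$, no nontrivial translation preserves $D$, and $D$ is either smooth and irreducible or a union of two elliptic curves crossing at one point. Note that each $\TT_x$ embeds in $X$.

In the reducible case the crossing point $p$ would be fixed in $X$ by both conjugation and inversion. Then $p$ would be real with $p^2\in\Lambda$, contrary to \eqref{eq:notperiod}. So $D$ is smooth and irreducible.

For $x$ in the amoeba consider the involution $\iota(z):=e^{2x}/z$, which agrees with conjugation on $\TT_x$. The curve $\iota D$ is the translate of $D$ by $e^{2x}$, so it differs from $D$. All zeros on $\TT_x$ lie in $D\cap\iota D$, which has two points counted with multiplicity. A real zero is a fixed point of $\iota$, where $d\iota=-\mathrm{id}$. So it is a point of tangency and counts twice. This proves (H3), and $\Theta_Q$ is a Harnack function.

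Let $F$ be a fundamental parallelogram of $Q^{-1}\ZZ^2$. The subdifferential of $N_{\Theta_Q}$ maps onto $\RR^2$, and shifting $x$ by $Q^{-1}\beta$ shifts it by $\beta$. Hence the integer translates of $\partial N_{\Theta_Q}(F)$ tile the plane up to null sets. By Lemma \ref{lem:MA}(b),
\[
1=\MA(N_{\Theta_Q})(F)=\pi^{-2}|F\cap\cA_{\Theta_Q}|<\pi^{-2}/\det Q .
\]

Finally, on $E_0$ the right-hand side of \eqref{eq:minT} is convex and even, so it is smallest at $0$. On $\TT_0$ the function $\Theta_Q$ is real, zero-free and has mean $1$, so it is positive. Its minimum there is attained at some $\varepsilon\in\{\pm1\}^2$, and $\Theta_Q(\varepsilon)\ge\Theta_Q(1,1)$ term by term. Together with \eqref{eq:quasi} this gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:BarryQ}
Let $\det Q<\pi^{-2}$, and let $f\in\cO$ satisfy $N_f(x)\le\frac12x\cdot Qx+o(|x|^2)$ as $|x|\to\infty$. Then
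\[
\limsup_{|x|\to\infty}\frac{m(x,f)}{e^{N_f(x)}}\ge C_Q,\qquad\limsup_{|x|\to\infty}\frac{m(x,f)}{M(x,f)}\ge C_Q^2 .
\]
The first inequality is an equality for $f=\Theta_Q$.
\end{theorem}

\begin{proof}
Let $P:=(1+\delta)Q$, with $\delta>0$ so small that $\det P<\pi^{-2}$. For $a\in\RR^2$ the function $T(z):=\Theta_P(e^{-a}z)$ is a Harnack function, and $N_f-N_T\to-\infty$. By Lemma \ref{lem:contact} this difference is maximal at a point $y$ in the closure of a cell $E_\alpha(f)$. Since $N_f(y)=\rho_\alpha(f)+\alpha\cdot y$ and $N_T(y)\ge\rho_\alpha(T)+\alpha\cdot y$, we get $N_f-N_T\le\rho_\alpha(f)-\rho_\alpha(T)$ everywhere.

By Lemmas \ref{lem:major} and \ref{lem:theta}, the point
\begin{equation}\label{eq:point}
x:=a+P^{-1}\alpha
\end{equation}
lies in $E_\alpha(f)$, and
\[
C_P\,e^{N_f(x)}\le|f|\le C_P^{-1}e^{N_f(x)}\qquad\text{on }\TT_x .
\]
As $a=x-P^{-1}\nabla N_f(x)$ and the gradient is locally bounded, $|x|\to\infty$ when $|a|\to\infty$. It remains to let $\delta\to0$. The case of equality follows from Lemma \ref{lem:theta}.
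\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Barry}]
Take $Q=2\sigma I$, so that $\det Q<\pi^{-2}$ means $\sigma<1/(2\pi)$. The orders of the cells of an entire function have nonnegative coordinates. So in \eqref{eq:point} we have $x_1\ge a_1$ and $x_2\ge a_2$. Letting $a_1,a_2\to+\infty$ in the preceding proof gives both inequalities.

For any $\sigma>0$ consider the entire function
\[
f(z):=\sum_{\alpha_1,\alpha_2\ge0}\chi(\alpha)q^{|\alpha|^2}z^\alpha .
\]
Completing the square gives $\log M(x,f)\le\sigma|x|^2+O(1)$. As in \eqref{eq:quasi}, $f(\ell_\beta z)$ is a constant times $z^\beta$ times the part of the series $\Theta$ with $\alpha_1\ge-\beta_1$ and $\alpha_2\ge-\beta_2$. That part tends to $\Theta$ locally uniformly as $\beta_1,\beta_2\to+\infty$. Hence the value of $m(\cdot,f)e^{-N_f}$ at $y+Q^{-1}\beta$ tends to $m(y,\Theta)e^{-N_\Theta(y)}$, uniformly for $y$ in a fundamental parallelogram. By Lemma \ref{lem:theta} the first upper limit in the theorem equals $C(\sigma)$ for $\sigma<1/(2\pi)$, and $0$ otherwise. Since $e^{N_f(x)}\le M(x,f)$, the second upper limit is not larger.
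\end{proof}

\begin{remark}
In terms of Jacobi's theta constants with nome $q^4$ we have $\Theta(1,1)=\vartheta_3^2-2\vartheta_2\vartheta_3-\vartheta_2^2$. At the threshold $\sigma=1/(2\pi)$ the nome is $e^{-2\pi}$, and the vanishing of $C(\sigma)$ is the classical evaluation $\vartheta_2/\vartheta_3=\sqrt2-1$.
\end{remark}

\end{document}
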